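# A CHAIN LEMMA FOR TORSORS SPLIT BY A CONIC AND LOCAL-GLOBAL PRINCIPLES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ be a conic over a field $k$ of characteristic zero, and let $G$ be a semisimple simply connected $k$-group whose simple factors become isotropic over $k(C)$. We determine the $G$-torsors that become trivial over $k(C)$: they are obtained from the trivial torsor by finitely many twists along norm-one groups of quaternion algebras. This holds for every Dynkin type, with no condition on the Tits algebras or on the dimension of $k$. It follows that all such torsors are trivial exactly when the reduced norm of the quaternion algebra of $C$ is surjective over every finite extension of $k$. In virtual cohomological dimension at most two, this is a condition on the real closures of $k$ alone.

## 0. Introduction

Let $k$ be a field of characteristic zero and $G$ a connected linear algebraic group over $k$. By Steinberg's theorem, $H^1(k,G)$ is trivial when $\operatorname{cd}(k)\le1$. When only the virtual cohomological dimension is at most one, the orderings of $k$ account for all obstructions. Scheiderer [Sch] proved this for torsors and homogeneous spaces, and Flicker, Scheiderer and Sujatha [FSS] proved it for non-abelian $H^2$.

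In the next dimension one takes $G$ semisimple and simply connected. Serre's Conjecture II predicts that $H^1(k,G)$ is trivial if $\operatorname{cd}(k)\le2$. Its formally real version, proposed by Colliot-Thélène, predicts a Hasse principle with respect to the real closures if $\operatorname{vcd}(k)\le2$. Bayer-Fluckiger and Parimala proved both for classical groups, $G_2$ and $F_4$ ([BP1], [BP2]). For the other types, the published results require a hypothesis on the group, such as being quasi-split or having Tits algebras of small index, or a hypothesis on the field; see [Ch], [G2], [dJHS], [ILA].

The classical case rests on the theory of hermitian forms, which describes what is lost when the index of an algebra is lowered. The function field of a conic is the basic example. If $C$ is the conic of a quaternion algebra $Q$, then an anisotropic quadratic form that becomes hyperbolic over $k(C)$ is a multiple of the norm form of $Q$ ([L], ch. X). For hermitian forms over $k(C)$, see [MT] and [QT]. Exceptional groups have no Witt group in which to express such a statement.

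We do not prove either conjecture. We prove a replacement for this Witt kernel theorem that is valid in all types. Call a $k$-group *quaternionic* if it has the form $R_{E/k}\mathrm{SL}_1(D)$, with $E$ an étale $k$-algebra and $D$ a quaternion algebra over $E$. An *elementary twist* of a $G$-torsor $X$ is its twist by a torsor under a quaternionic group acting on $X$ with finite kernel, this torsor being trivial over $k(C)$. Call $G$ *totally isotropic* over a field if all its simple factors over that field are isotropic.

**Theorem A.** *Let $G$ be a semisimple simply connected $k$-group that is totally isotropic over $k(C)$. A $G$-torsor becomes trivial over $k(C)$ if and only if it is obtained from the trivial torsor by finitely many elementary twists.*

The group $G$ may be anisotropic over $k$. The theorem reduces questions about the kernel of restriction to questions about quaternion algebras, and gives the following.

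**Theorem B.** *The following are equivalent:*

a) *$H^1(k,G)\to H^1(k(C),G)$ has trivial kernel for every $G$ as in Theorem A;*

b) *the reduced norm of $Q\otimes_kE$ is surjective for every finite extension $E$ of $k$.*

*If $\operatorname{vcd}(k)\le2$, they are also equivalent to:*

c) *$C$ has a point in the real closure $k_\xi$ for every $\xi$ in a dense set of orderings of $k$.*

Thus the two conjectures hold for the torsors split by a conic as in c) over whose function field $G$ is totally isotropic. No bound on the Tits algebras is needed, so this applies, for instance, in type $E_7$ with a Tits algebra of index $8$. For a single group containing $\mathrm{SL}_1(Q)$ as a long root subgroup, the criterion involves only $k$ itself (5.3).

We regard a torsor split by $k(C)$ as a modification of the trivial $G$-bundle on $C$. Strong approximation moves the modification to one point of degree two. There it factors into steps, each given by a nilpotent element $w$ with $(\operatorname{ad}w)^3=0$. In general position, $w$ and its Galois conjugate generate a product of copies of $\mathfrak{sl}_2$, and the step is an elementary twist. The main difficulty is that the intermediate bundles need not come from torsors over $k$. An auxiliary modification at a second point puts all the steps in general position at once.

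The use of bundles on the conic goes back to Arason in the case of quadratic forms; see [MT]. The strong approximation argument is that of Harder [H]. Modifying a bundle at a closed point where the group is isotropic is an idea used by Fedorov and Panin [FP].

Section 1 collects facts on bundles over a conic. Section 2 treats the nilpotent elements that we use, and Section 3 factors a modification into steps. Theorem A is proved in Section 4. Theorem B and further consequences are in Section 5.

**Notations and conventions**

The field $k$ has characteristic zero, $\bar k$ is an algebraic closure, and $\Gamma=\operatorname{Gal}(\bar k/k)$. We put $\operatorname{vcd}(k)=\operatorname{cd}k(\sqrt{-1})$ and write $\Omega_k$ for the space of orderings of $k$. A conic is a smooth projective curve of genus zero. We fix a conic $C$, with quaternion algebra $Q$ and function field $K=k(C)$, and put $\bar K=\bar k(C)$.

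For a closed point $q$ of a curve, $\mathcal O_q$ is the completed local ring and $F_q$ is its fraction field. A choice of uniformizer $z$ identifies $\mathcal O_q$ with $k(q)[[z]]$.

Torsors are right torsors. The automorphism group $G_X$ of a $G$-torsor $X$ acts on the left, and $\mathfrak g_X$ is its Lie algebra. Given a homomorphism $H\to G_X$ and an $H$-torsor $\eta$, the contracted product $\eta\wedge^HX$ is a $G$-torsor.

## 1. Bundles on a conic

In this section $G$ is a semisimple simply connected $k$-group.

**(1.1) Definition.** A $G$-torsor $X'$ is an *elementary twist* of $X$ if $X'\cong\eta\wedge^HX$, where $H=R_{E/k}\mathrm{SL}_1(D)$ is quaternionic, $H\to G_X$ has finite kernel, and $\eta(K)\ne\emptyset$. The *degree* of the twist is $\dim_kE$.

The degree is at most the rank of $G$, and clearly $X'_K\cong X_K$. The quaternionic groups are exactly the $k$-forms of the groups $\mathrm{SL}_2^r$. In particular $H_\eta$ is again quaternionic. Twisting by the opposite torsor of $\eta$ therefore shows that $X$ is an elementary twist of $X'$, of the same degree.

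**(1.2)** Call a $G$-bundle $\mathcal E$ on $C$ *constant* if it is trivial on $C_{\bar k}$. Its global sections over $\bar k$ then form a principal homogeneous set under $G(\bar k)$ with an action of $\Gamma$. They define a $G$-torsor $Y$ over $k$, and evaluation gives $Y\times C\cong\mathcal E$.

By Grothendieck's theorem [Gr], every $G$-bundle on $\mathbb P^1_{\bar k}$ is induced from $\mathcal O(1)$ by a cocharacter. Hence it is trivial if and only if its adjoint bundle is trivial, or equivalently if and only if $H^1(\operatorname{ad}(\mathcal E)(-1))=0$. We use two consequences.

a) In a family of $G$-bundles on $\mathbb P^1$, the trivial members form an open subset of the base. Over this subset the global sections form a $G$-torsor, since $H^1(\mathbb P^1,\mathfrak g\otimes\mathcal O)=0$.

b) Let $H\to G$ be a homomorphism of semisimple groups with finite kernel. An $H$-bundle on $\mathbb P^1_{\bar k}$ that induces the trivial $G$-bundle is trivial. Indeed, its adjoint bundle is a direct summand of a trivial vector bundle.

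**(1.3)** Let $\mathbb A$ be the ring of adeles of $C$. An element $\gamma=(\gamma_q)$ of $G(\mathbb A)$ defines a $G$-bundle $\mathcal E_\gamma$. Its rational sections are the elements $s\in G(K)$, and $s$ is regular at $q$ when $s\in\gamma_qG(\mathcal O_q)$. Up to isomorphism, $\mathcal E_\gamma$ depends only on the class of $\gamma$ in
$$G(K)\backslash G(\mathbb A)/\textstyle\prod_qG(\mathcal O_q).$$
This construction commutes with extension of $k$. It also works in families, by formal gluing [BL].

Suppose $X$ is a $G$-torsor with $X(K)\neq\emptyset$. Then $X\times C$ is trivial locally in the Zariski topology ([CTO], Thm. 3.2). Comparing a rational section with local sections gives $X\times C\cong\mathcal E_\gamma$ for some $\gamma$.

**(1.4)** Assume now that $G$ is absolutely almost simple. For a field $F$ over which $G$ is isotropic, let $G(F)^+$ be the subgroup generated by the $F$-points of the unipotent radicals of the parabolic $F$-subgroups. We need three known facts.

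a) The unipotent radicals of any two opposite proper parabolic $F$-subgroups generate $G(F)^+$ ([BT], Prop. 6.2).

b) If $G$ is split over $F$, then $G(F)^+=G(F)$.

c) If $G$ is isotropic over a field $\ell\supset k$, then $G(\ell((z)))=G(\ell((z)))^+\,G(\ell[[z]])$ ([G1], Lemme 4.5).

Write $\mathbb A^p$ for the adeles away from a closed point $p$.

**(1.5) Lemma.** *Let $G$ be absolutely almost simple and isotropic over $K$, and let $p$ be a closed point of $C$. Then*
$$G(\mathbb A^p)=G(K)\cdot\prod_{q\neq p}G(\mathcal O_q).$$
*If $k=\bar k$, then $G(K)$ is dense in $G(\mathbb A^p)$.*

*Proof.* Let $\mathfrak u$ be the nilradical of a parabolic subalgebra defined over $K$. By Riemann–Roch, $K$ is dense in $\mathbb A^p$, so $\mathfrak u$ is dense in $\mathfrak u\otimes_K\mathbb A^p$. The exponential map on $\mathfrak u$ is a morphism of affine $K$-varieties, so it is continuous on adelic points.

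Apply this to two opposite parabolics. By (1.4a), the closure of $G(K)$ contains $G(F_q)^+$ for every $q\ne p$. The group $G$ is isotropic over each $k(q)$, because varieties of parabolic subgroups are proper. The first assertion now follows from (1.4c), as $\prod_{q\ne p}G(\mathcal O_q)$ is open. The second follows from (1.4b). $\square$

## 2. Pairs of nilpotent elements

Until (4.3), $G$ is absolutely almost simple, simply connected, and isotropic over $K$.

**(2.1) Lemma.** *There is a nonzero nilpotent orbit $\mathbf O\subset\mathfrak g$, defined over $k$, such that $\mathbf O(K)\ne\emptyset$ and $(\operatorname{ad}v)^3=0$ for $v\in\mathbf O$.*

*Proof.* Take a maximal split torus of $G_K$ and a Euclidean norm on its real character space. Let $\theta$ be a weight of $\mathfrak g_K$ of maximal length, and let $v\ne0$ be a $K$-rational vector of weight $\theta$. No two weights differ by $3\theta$, so $(\operatorname{ad}v)^3=0$.

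Nilpotent orbits are finite in number and defined over $\bar k$. The orbit of $v$ has a $K$-point, and $k$ is algebraically closed in $K$. Hence this orbit is stable under $\Gamma$. $\square$

Fix such an orbit $\mathbf O$. For the rest of this section we work over $\bar k$. Let $(v,h,f)$ be an $\mathfrak{sl}_2$-triple with $v\in\mathbf O$, and let $\lambda$ be the cocharacter with differential $h$. The eigenspaces of $\operatorname{ad}h$ give a grading
$$\mathfrak g=\mathfrak g_{-2}\oplus\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1\oplus\mathfrak g_2. \tag{1}$$

**(2.2) Proposition.** *There are an integer $r\geq 1$ and a dense open $G$-stable subset $U\subset\mathbf O\times\mathbf O$ such that every pair in $U$ generates a Lie algebra isomorphic to $\mathfrak{sl}_2^r$. If $\mathbf O$ is the orbit of a long root vector, then $r=1$.*

*Proof.* Let $M$ be the centralizer of $\lambda$, and put
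$$\mathfrak g'=\mathfrak g_{-2}\oplus\mathfrak g_0\oplus\mathfrak g_2.$$
This algebra is reductive, being the centralizer of $\lambda(-1)$. Its parabolic subalgebra $\mathfrak g_0\oplus\mathfrak g_2$ has abelian nilradical $\mathfrak g_2$.

By [RRS], Thm. 2.1, every orbit of the Levi subgroup in an abelian nilradical contains a sum of root vectors for pairwise orthogonal long roots. Apply this to each simple ideal of $\mathfrak g'$. After conjugation by $M$ we have $v=e_1+\dots+e_r$, where the $e_i\in\mathfrak g_2$ belong to pairwise orthogonal roots, each long in its ideal. The corresponding algebras $\mathfrak s_i=\langle e_i,h_i,f_i\rangle$ commute. Put $\mathfrak s=\bigoplus\mathfrak s_i$.

Both $h$ and $\sum h_i$ are middle elements of triples containing $v$. Their difference lies in $\ker(\operatorname{ad}v)\cap[v,\mathfrak g]$, which is contained in $\mathfrak g_1\oplus\mathfrak g_2$. It also lies in $\mathfrak g_0$. Hence $h=\sum h_i$.

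Let $\mathfrak a=\langle e_1,\dots,e_r\rangle\times\langle f_1,\dots,f_r\rangle$. We claim that the action map
$$M\times\mathfrak a\longrightarrow\mathfrak g_2\times\mathfrak g_{-2} \tag{2}$$
is dominant. We compute its differential at $(1,(v,\sum c_if_i))$, with the $c_i$ pairwise distinct.

Since $h$ has eigenvalues $0,\pm2$ on $\mathfrak g'$, a nontrivial simple $\mathfrak s$-submodule of $\mathfrak g'$ is of one of two kinds. The first kind is the adjoint representation of some $\mathfrak s_i$. This occurs only as $\mathfrak s_i$ itself, because the root is long. Its components of degree $\pm2$ lie in $\mathfrak a$.

The second kind is the tensor product of the standard representations of $\mathfrak s_i$ and $\mathfrak s_j$, with $i\ne j$. Choose standard bases $x_\pm$ and $y_\pm$. The component of degree zero is spanned by $x_+\otimes y_-$ and $x_-\otimes y_+$. Up to sign, the differential sends these vectors to
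$$(x_+\otimes y_+,\ c_i\,x_-\otimes y_-)\quad\text{and}\quad(x_+\otimes y_+,\ c_j\,x_-\otimes y_-).$$
They span the components of degree $\pm2$. So the differential is surjective, which proves the claim.

Let $P$ be the parabolic subgroup with Lie algebra $\mathfrak g_{\ge0}$. It stabilizes $\mathfrak g_2$, and $Mv$ is open in $\mathfrak g_2$. Hence $G\times^P\mathfrak g_2$ maps dominantly to $\overline{\mathbf O}$. The cocharacters $\lambda$ and $\lambda^{-1}$ are conjugate, so opposite pairs form a dense open orbit in $G/P\times G/P$. It follows that $G\cdot(\mathfrak g_2\times\mathfrak g_{-2})$ is dense in $\overline{\mathbf O}\times\overline{\mathbf O}$. By (2), so is $G\cdot\mathfrak a$.

Finally, let $w=\sum a_ie_i$ and $w'=\sum b_if_i$, with the $a_ib_i$ nonzero and pairwise distinct. Then $[w,w']=\sum a_ib_ih_i$ has distinct eigenvalues on the $e_i$, and likewise on the $f_i$. So $w$ and $w'$ generate $\mathfrak s$. We take for $U$ the interior of the set of conjugates of such pairs.

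For the orbit of a long root vector, $\mathfrak g_2$ is a line, so $r=1$. $\square$

**(2.3)** Let $o$ be the base point of the affine Grassmannian $G(\bar k((z)))/G(\bar k[[z]])$. Let $\mathcal S$ be the $G(\bar k[[z]])$-orbit of $\exp(v/z)\,o$. It is an irreducible variety, on which the action factors through $G(\bar k[z]/z^N)$ for some $N$. We fix such an $N$.

**(2.4) Lemma.** *The morphism $\epsilon\colon\mathbf O\to\mathcal S$, $w\mapsto\exp(w/z)\,o$, is injective and dominant.*

*Proof.* If $\epsilon(w)=\epsilon(w')$, then $\exp(-w/z)\exp(w'/z)$ lies in
$$G(\bar k[[z]])\cap G(\bar k[z^{-1}])=G(\bar k).$$
Its value at $z=\infty$ is $1$, so $w=w'$.

A calculation in $\mathrm{SL}_2$ shows that $\mathcal S$ is the orbit of $\lambda(z)\,o$. Its dimension is therefore
$$\sum_{j>0}j\dim\mathfrak g_j=\dim\mathfrak g_1+2\dim\mathfrak g_2.$$
The centralizer of $v$ has dimension $\dim\mathfrak g_0+\dim\mathfrak g_1$, so $\mathbf O$ has this dimension too. $\square$

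## 3. Modifications at a point of degree two

We assume in addition that $C(k)=\emptyset$. Fix a quadratic extension $L$ of $k$ that splits $Q$, with embeddings $\iota_1,\iota_2\colon L\to\bar k$. Since $C_L\cong\mathbb P^1_L$, infinitely many closed points of $C$ have residue field $L$. For the same reason, a $K$-point of $\mathbf O$ specializes to an element $v\in\mathbf O(L)$.

Complete $v$ to a triple $(v,h,f)$ over $L$, with cocharacter $\lambda$. Put $\mathfrak u^\pm=\mathfrak g_{\pm1}\oplus\mathfrak g_{\pm2}$ and $U^\pm=\exp\mathfrak u^\pm$. Let $q$ be a closed point with residue field $L$, and write $F_q=L((z))$. Let $q_1,q_2$ be the points of $C_{\bar k}$ corresponding to $\iota_1,\iota_2$.

**(3.1)** A *word* is a finite product in $G(L((z)))$ of factors of the two kinds
$$\exp(z^ju)\quad(j\ge0,\ u\in\mathfrak u^+\text{ or }u\in\mathfrak u^-),\qquad\exp(tv/z)\quad(t\in L).$$
We call them *integral* and *polar* factors. The words form a group.

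The *shape* of a word records the sequence of kinds, the exponents $j$ and the signs $\pm$, but not the parameters $u$ and $t$. The parameters of a given shape range over an $L$-vector space, which we regard as an affine space $V$ over $k$. A point of $V(\bar k)$ gives two words over $\bar k$, one at $q_1$ and one at $q_2$, with independent parameters. Inserting more factors into a shape loses none of its values, since the new parameters can be set to zero.

**(3.2) Lemma.** a) *Every coset in $G(L((z)))/G(L[[z]])$ contains a word. The same holds after extending scalars from $L$ to $\bar k$.*

b) *There is a shape $B$ with only integral factors whose values over $\bar k$ map onto $G(\bar k[z]/z^N)$.*

*Proof.* a) Put $n(a)=\exp(av)\exp(-a^{-1}f)\exp(av)$. Both $n(1)$ and $n(z^{-1})$ are words, hence so is
$$\lambda(z^{-1})=n(z^{-1})\,n(1)^{-1}.$$
The integral factors generate a group containing $U^\pm(L[z])$. Conjugating by powers of $\lambda(z)$ shows that all elements of $U^\pm(L[z,z^{-1}])$ are words. By (1.4a), the closure of the group of words contains $G(L((z)))^+$. Now use (1.4c) and the openness of $G(L[[z]])$. The same proof works over $\bar k$.

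b) The sets $\exp(z^j\mathfrak u^\pm)$, for $0\le j<N$, are irreducible subsets of the algebraic group $G(\bar k[z]/z^N)$. They contain $1$ and are stable under inversion. So the subgroup they generate is closed and equals a finite product of them ([Bo], Prop. 2.2).

This subgroup contains $G(\bar k)$. Its Lie algebra is therefore $G$-stable, and it contains every $z^j\mathfrak u^+$. Since $\mathfrak g$ is simple, the Lie algebra is all of $\mathfrak g[z]/z^N$. The ambient group is connected, and b) follows. $\square$

By Galois conjugation, the same shape $B$ works for both embeddings of $L$.

**(3.3)** A point of $\mathcal S\times\mathcal S$ defines a modification of the trivial bundle on $C_{\bar k}$ at $q_1$ and $q_2$. By (1.2a), the points for which the modified bundle is trivial form an open subset.

This subset is nonempty. Indeed, take $w_1,w_2\in\mathbf O$ and modify by $(\exp(tw_1/z),\exp(tw_2/z))$. The result is trivial for $t=0$, hence for some $t\neq0$, and $tw_i\in\mathbf O$.

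Let $\mathcal U_q$ be the intersection of this subset with the interior of $(\epsilon\times\epsilon)(U)$. By (2.2) and (2.4), $\mathcal U_q$ is dense and open in $\mathcal S\times\mathcal S$. It is stable under the diagonal action of $G$.

**(3.4) Definition.** A *step* at $q$ is a pair $(\gamma,\gamma')$ of adelic points of $G$ that agree away from $q$ and satisfy
$$\gamma'_q=\gamma_q\exp(tv/z).$$
We also allow steps over $\bar k$, where $t=(t_1,t_2)\in L\otimes_k\bar k$. A step is *good* if

(i) $t$ is invertible;

(ii) $\mathcal E_\gamma$ has a global section $s\in G(\bar K)$ on $C_{\bar k}$;

(iii) the pair $(s^{-1}\gamma'_{q_1}o,\ s^{-1}\gamma'_{q_2}o)$ lies in $\mathcal U_q$.

The pair in (iii) lies in $\mathcal S\times\mathcal S$ because $s^{-1}\gamma_{q_i}\in G(\bar k[[z]])$. The condition does not depend on $s$, since $\mathcal U_q$ is $G$-stable. When the adeles are given by words with variable parameters, (1.2a) shows that being good is an open condition on the parameters.

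**(3.5) Proposition.** *Let $(\gamma,\gamma')$ be a good step defined over $k$. Then $\mathcal E_\gamma\cong Y\times C$ and $\mathcal E_{\gamma'}\cong Y'\times C$, where $Y'$ is an elementary twist of $Y$ of degree $r$.*

*Proof.* The first bundle is constant by (ii), and the second by the definition of $\mathcal U_q$. Write
$$s^{-1}\gamma'_{q_i}o=\exp(w_i/z)\,o,\qquad(w_1,w_2)\in U.$$
The section $s$ is a point of $Y(\bar k)$, so it identifies $\mathfrak g$ with $\mathfrak g_Y$ over $\bar k$. We view the $w_i$ as elements of $\mathfrak g_Y(\bar k)$.

The two bundles have the same generic fibre $Y_K$. Inside it, the sections of $\mathcal E_{\gamma'}$ on the formal disc at $q_i$ are the elements of
$$\exp(w_i/z)\cdot Y(\bar k[[z]]). \tag{3}$$
By (2.4), this property determines $w_i$, independently of $s$. Hence $\Gamma$ permutes $w_1,w_2$ as it permutes $q_1,q_2$. In other words, $w_i=\iota_i(w)$ for some $w\in\mathfrak g_Y(L)$.

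The Lie algebra $\mathfrak h$ generated by $w_1$ and $w_2$ is thus defined over $k$. By (2.2) it is a form of $\mathfrak{sl}_2^r$. The simply connected group $H$ with Lie algebra $\mathfrak h$ is quaternionic and maps to $G_Y$ with finite kernel.

Since $w\in\mathfrak h(L)$ is nilpotent, we can modify the trivial $H$-bundle at $q$ by $\exp(w/z)$. Call the result $\mathcal F$. By (3), the identity on generic fibres extends to an isomorphism
$$\mathcal F\wedge^H(Y\times C)\cong\mathcal E_{\gamma'}.$$
The right side is constant, so $\mathcal F$ is constant by (1.2b). Write $\mathcal F=\eta\times C$. Then $Y'\cong\eta\wedge^HY$. Finally $\eta(K)\neq\emptyset$, because $\mathcal F$ is generically trivial by construction. $\square$

## 4. The chain lemma

**(4.1) Theorem.** *Let $G$ be absolutely almost simple, simply connected and isotropic over $K$. Let $\mathbf O$ and $r$ be as in (2.1) and (2.2). Every $G$-torsor $X$ with $X(K)\ne\emptyset$ is obtained from the trivial torsor by finitely many elementary twists of degree $r$.*

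*Proof.* If $C(k)\neq\emptyset$, then $K$ is purely transcendental over $k$, and $X$ is trivial by specialization. So assume $C(k)=\emptyset$. Choose two distinct closed points $p,p'$ with residue field $L$. We write $(\gamma,\delta)$ for the adele with component $\gamma$ at $p$, component $\delta$ at $p'$, and component $1$ elsewhere.

By (1.3) and (1.5), we have $X\times C\cong\mathcal E_{(\gamma,1)}$ for some $\gamma\in G(F_p)$. By (3.2a), we may take $\gamma$ to be a word. Fix it, and discard its polar factors with $t=0$.

Let $\delta$ be a word at $p'$. Multiplying in one factor at a time gives three paths:
$$
\text{(I)}\ \ (1,1)\rightsquigarrow(1,\delta),\qquad
\text{(II)}\ \ (1,\delta)\rightsquigarrow(\gamma,\delta),\qquad
\text{(III)}\ \ (\gamma,1)\rightsquigarrow(\gamma,\delta).
$$
Integral factors do not change the bundle, and polar factors give steps. The relation (1.1) is symmetric. So by (3.5) it is enough to find a word $\delta$, defined over $k$, for which all the steps in these paths are good.

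Once the shape of $\delta$ is fixed, there are finitely many steps, and each imposes an open condition on $V_{\bar k}$. The set $V(k)$ is dense in the irreducible variety $V_{\bar k}$. It therefore suffices to find a shape for which each step, *taken separately*, is good at some point of $V(\bar k)$.

*The steps of* (II). Such a step has the form
$$(\alpha,\delta)\longrightarrow(\alpha\exp(tv/z),\delta),$$
where $\alpha$ is an initial segment of $\gamma$ and $t\in L^*$. Let $\alpha_i$ and $n_i$ be the images of $\alpha$ and $\exp(tv/z)$ at $p_i$. Since $G(\bar k[[z]])$ is transitive on $\mathcal S$, there are $b_1,b_2\in G(\bar k[[z]])$ with
$$(b_1n_1o,\ b_2n_2o)\in\mathcal U_p.$$
Apply the density statement of (1.5) to $C_{\bar k}$, omitting the point $p'_1$. It gives $s\in G(\bar K)$, regular outside $p_1,p_2,p'_1$, such that
$$s^{-1}\alpha_i\in G(\bar k[[z]])\quad\text{and}\quad s^{-1}\alpha_i\equiv b_i\pmod{z^N}\qquad(i=1,2).$$
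By (3.2a), there are words $\delta_1,\delta_2$ over $\bar k$ with $\delta_i\in s\,G(\mathcal O_{p'_i})$. After inserting trivial factors we may assume that they have the same shape.

For this value of $\delta$, the element $s$ is a global section of $\mathcal E_{(\alpha,\delta)}$. The pair in (3.4)(iii) is $(b_1n_1o,b_2n_2o)$, so the step is good.

Now concatenate the shapes found for the finitely many steps of (II). Then insert a copy of the shape $B$ of (3.2b) immediately before every polar factor. We take the result as the shape of $\delta$. Each step of (II) is still good at some point of $V(\bar k)$.

*The steps of* (I) *and* (III). Both paths start at a constant bundle. We argue by induction along either path.

Consider a step, and choose the parameters preceding its block $B$ so that the bundle reached so far is trivial on $C_{\bar k}$. For the first step this is automatic. For a later step it is possible because the previous step can be made good. Let $s$ be a global section of this bundle, and let $\beta_i$ be the product at $p'_i$ of the factors preceding the block. Then $s^{-1}\beta_i\in G(\bar k[[z]])$.

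Give the polar factor the parameter $t=1$. If $b_i$ is the value of the block at $p'_i$, the pair in (3.4)(iii) has components
$$s^{-1}\beta_i\,b_i\exp(\iota_i(v)/z)\,o\qquad(i=1,2).$$
The elements $b_1,b_2$ vary independently, and by (3.2b) they are arbitrary modulo $z^N$. So this pair can be any point of $\mathcal S\times\mathcal S$, in particular a point of $\mathcal U_{p'}$. The step is then good, and the induction is complete. $\square$

**(4.2) Remark.** If $\mathfrak g(K)$ contains a long root element, we may take $\mathbf O$ to be its orbit. Then $r=1$, and only the groups $\mathrm{SL}_1(D)$ of quaternion algebras over $k$ itself occur.

**(4.3)** *Proof of Theorem A.* Elementary twists do not change a torsor over $K$, which gives one implication.

For the other, write $G=\prod_iR_{k_i/k}G_i$, with each $G_i$ absolutely almost simple over a finite extension $k_i$. The hypothesis says that $G_i$ is isotropic over $k_i(C)$. By Shapiro's lemma, a $G$-torsor $X$ has the form $\prod_iR_{k_i/k}X_i$. It has a $K$-point exactly when each $X_i$ has a $k_i(C)$-point.

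Apply (4.1) to each $X_i$ in turn. The Weil restriction of a quaternionic group is quaternionic, so an elementary twist of $X_i$ induces an elementary twist of $X$. $\square$

## 5. Applications

Write $n_D$ for the norm form of a quaternion algebra $D$ over a field $E$. Recall that
$$H^1(E,\mathrm{SL}_1(D))=E^*/\operatorname{Nrd}(D^*).$$
An element $a\in E^*$ is a reduced norm exactly when the Pfister form $\langle1,-a\rangle\otimes n_D$ is hyperbolic.

**(5.1) Lemma.** *Let $E$ be a finite extension of $k$ over which the reduced norm of $Q$ is surjective. For every quaternion algebra $D$ over $E$, the map*
$$H^1(E,\mathrm{SL}_1(D))\longrightarrow H^1(E(C),\mathrm{SL}_1(D))$$
*has trivial kernel.*

*Proof.* Let $a$ represent a nontrivial element of the kernel. The three-fold Pfister form $\pi=\langle1,-a\rangle\otimes n_D$ is anisotropic over $E$ and hyperbolic over $E(C)$. The conic is defined by a Pfister neighbour of $n_Q$. So the subform theorem ([L], ch. X, §4) gives
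$$\pi\cong\langle1,-b\rangle\otimes n_Q$$
for some $b\in E^*$. But $b$ is a reduced norm of $Q_E$, so $\pi$ is hyperbolic. This is a contradiction. $\square$

**(5.2)** *Proof of Theorem B.* Assume b). By (5.1), every torsor $\eta$ occurring in (1.1) is trivial. So elementary twists do not change isomorphism classes, and a) follows from Theorem A.

Assume a), and take $G=R_{E/k}\mathrm{SL}_1(Q_E)$. Over $K$ this is a Weil restriction of $\mathrm{SL}_2$. It is totally isotropic there, and $H^1(K,G)$ is trivial. Hence $H^1(k,G)=E^*/\operatorname{Nrd}(Q_E^*)$ is trivial, which is b).

If $C(k_\xi)=\emptyset$, then $n_Q$ is positive definite at $\xi$, so $-1$ is not a reduced norm. Thus b) implies c).

Finally assume c) and $\operatorname{vcd}(k)\le2$. The signature of $n_Q$ is locally constant on $\Omega_k$, so it vanishes everywhere. By Pfister's local-global principle, $n_Q$ is torsion in the Witt ring. For a finite extension $E$ we have $I^3(E(\sqrt{-1}))=0$, and therefore $I^3(E)$ is torsion-free ([EKM], §35). So $\langle1,-b\rangle\otimes n_Q$ is hyperbolic for every $b\in E^*$, which is b). $\square$

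For an individual group one can often dispense with the finite extensions.

**(5.3) Corollary.** *Let $G$ be absolutely almost simple and simply connected. Suppose that it contains $\mathrm{SL}_1(Q)$ as a subgroup which, over $\bar k$, is the $\mathrm{SL}_2$ of a long root. Then $H^1(k,G)\to H^1(K,G)$ has trivial kernel if and only if $\operatorname{Nrd}(Q^*)=k^*$.*

*Proof.* The subgroup splits over $K$, so $G_K$ is isotropic and $\mathfrak g(K)$ contains a long root element. If $\operatorname{Nrd}(Q^*)=k^*$, the kernel is trivial by (4.1), (4.2) and (5.1).

Conversely, suppose $a\in k^*$ is not a reduced norm. Its class in $H^1(k,\mathrm{SL}_1(Q))$ induces a $G$-torsor that is trivial over $K$. A long root subgroup has Rost multiplier $1$. So the Rost invariant of this torsor is the nonzero class $(a)\cup[Q]$ (see [GMS]), and the torsor is nontrivial. $\square$

**(5.4) Corollary.** *Assume $\operatorname{vcd}(k)\le2$, and that $C(k_\xi)\neq\emptyset$ for all $\xi$ in a dense subset of $\Omega_k$. Let $Z$ be a homogeneous space under an algebraic $k$-group $G'$. Let $x,y\in Z(k)$, and suppose that the stabilizer of $x$ is semisimple, simply connected and totally isotropic over $K$. If $x$ and $y$ are conjugate under $G'(K)$, then they are conjugate under $G'(k)$.*

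*Proof.* The transporter from $x$ to $y$ is a torsor under the stabilizer of $x$, and it has a $K$-point. By Theorem B it has a $k$-point. $\square$

**(5.5) Remark.** The method leaves two cases untouched. If $G$ remains anisotropic over $K$, Lemma (1.5) is not available. If $\operatorname{vcd}(k)\le2$ and $C$ has no point over some real closure, Theorem A still applies. But a torsor that is trivial over every $k_\xi$ might be reached only through twists that are not, and we have not shown that such twists cancel.

## References

[BP1] E. Bayer-Fluckiger, R. Parimala, Galois cohomology of the classical groups over fields of cohomological dimension $\le2$. Invent. math. **122**, 195–229 (1995).

[BP2] E. Bayer-Fluckiger, R. Parimala, Classical groups and the Hasse principle. Ann. Math. **147**, 651–693 (1998).

[BL] A. Beauville, Y. Laszlo, Un lemme de descente. C. R. Acad. Sci. Paris **320**, 335–340 (1995).

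[Bo] A. Borel, Linear Algebraic Groups. Second edition. Springer, New York, 1991.

[BT] A. Borel, J. Tits, Homomorphismes "abstraits" de groupes algébriques simples. Ann. Math. **97**, 499–571 (1973).

[Ch] V. Chernousov, The kernel of the Rost invariant, Serre's conjecture II and the Hasse principle for quasi-split groups ${}^{3,6}D_4,E_6,E_7$. Math. Ann. **326**, 297–330 (2003).

[CTO] J.-L. Colliot-Thélène, M. Ojanguren, Espaces principaux homogènes localement triviaux. Publ. Math. IHÉS **75**, 97–122 (1992).

[dJHS] A. J. de Jong, X. He, J. M. Starr, Families of rationally simply connected varieties over surfaces and torsors for semisimple groups. Publ. Math. IHÉS **114**, 1–85 (2011).

[EKM] R. Elman, N. Karpenko, A. Merkurjev, The Algebraic and Geometric Theory of Quadratic Forms. AMS Colloq. Publ. **56**, 2008.

[FP] R. Fedorov, I. Panin, A proof of the Grothendieck–Serre conjecture on principal bundles over regular local rings containing infinite fields. Publ. Math. IHÉS **122**, 169–193 (2015).

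[FSS] Y. Z. Flicker, C. Scheiderer, R. Sujatha, Grothendieck's theorem on non-abelian $H^2$ and local-global principles. J. Amer. Math. Soc. **11**, 731–750 (1998).

[GMS] S. Garibaldi, A. Merkurjev, J.-P. Serre, Cohomological Invariants in Galois Cohomology. AMS Univ. Lecture Ser. **28**, 2003.

[G1] P. Gille, Le problème de Kneser–Tits. Astérisque **326**, 39–81 (2009).

[G2] P. Gille, Groupes algébriques semi-simples en dimension cohomologique $\le2$. Lect. Notes Math. **2238**, Springer, 2019.

[Gr] A. Grothendieck, Sur la classification des fibrés holomorphes sur la sphère de Riemann. Am. J. Math. **79**, 121–138 (1957).

[H] G. Harder, Halbeinfache Gruppenschemata über Dedekindringen. Invent. math. **4**, 165–191 (1967).

[ILA] D. Izquierdo, G. Lucchini Arteche, Transfer principles for Galois cohomology and Serre's conjecture II. Adv. Math. **480**, 110532 (2025).

[L] T. Y. Lam, Introduction to Quadratic Forms over Fields. Grad. Stud. Math. **67**, AMS, 2005.

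[MT] A. S. Merkurjev, J.-P. Tignol, Excellence of function fields of conics. arXiv:1512.00236.

[QT] A. Quéguiner-Mathieu, J.-P. Tignol, Witt groups of Severi–Brauer varieties and of function fields of conics. arXiv:2304.03539.

[RRS] R. Richardson, G. Röhrle, R. Steinberg, Parabolic subgroups with abelian unipotent radical. Invent. math. **110**, 649–671 (1992).

[Sch] C. Scheiderer, Hasse principles and approximation theorems for homogeneous spaces over fields of virtual cohomological dimension one. Invent. math. **125**, 307–365 (1996).
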